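\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\Reals}{\mathbb{R}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Rot}{Rot}
\DeclareMathOperator{\near}{near}
\DeclareMathOperator{\est}{est}
\newenvironment{claiminproof}{\begin{quote}\noindent\emph{Claim.}}{\end{quote}}
\newenvironment{proofinproof}{\begin{quote}\noindent\emph{Proof.}}{\hfill$\lhd$\end{quote}}

\title{A Geodesic Distance Oracle of Linear Size\\ for Arbitrary Polyhedral Surfaces}
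\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For any fixed $\eps>0$, we store a polyhedral surface of bounded genus with $n$ triangles in $O(n)$ space, so that the geodesic distance between any two query points can be approximated within a factor $1+\eps$ in polylogarithmic time. With $O(n\log n)$ space the query time is $O(\log n)$. The surface need not be convex and its triangles can be arbitrarily thin. Earlier oracles of near-linear size for non-convex surfaces, including terrains, use $O(n\log^2 n)$ space times a factor that is unbounded as the smallest angle tends to zero.
\end{abstract}

\section{Introduction}\label{sec:intro}

\subparagraph{Background.}
A \emph{polyhedral surface} $\Sigma$ is a connected orientable triangulated surface whose vertices are placed in $\Reals^3$ so that every face is a non-degenerate triangle. We allow self-intersections. Let $n$ be the number of faces, $V$ the set of vertices, and $g$ the genus. The \emph{geodesic distance} $\dist(p,q)$ is the length of a shortest path from $p$ to $q$ on~$\Sigma$, while $|pq|$ is the Euclidean distance. A \emph{$(1+\eps)$-approximate distance oracle} receives two points $p,q\in\Sigma$, each with a face that contains it, and returns a number between $\dist(p,q)$ and $(1+\eps)\dist(p,q)$. The query points can lie anywhere on the surface. We write $O_\eps(\cdot)$ for bounds in which $\eps$ is regarded as a constant.

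Geodesic distances are a basic primitive in geographic information systems, computer graphics and robotics. A single distance can be computed in $O(n^2)$ time~\cite{CH,MMP}. If one of the two query points is fixed in advance, then near-linear storage suffices, both for exact~\cite{Mount} and for approximate answers~\cite{HPmaps}. Two-point queries are much harder. Even on a convex polytope, the exact structures with logarithmic query time use roughly $n^8$~\cite{AAOS} or, more recently, $n^6$ storage~\cite{Wang}.

Approximation removes this difficulty for some surfaces. In 1999, Har-Peled~\cite{HPconvex} gave an oracle for convex polytopes with $O(n)$ storage and $O_\eps(\log n)$ query time. Polygonal domains in the plane have oracles of size $O_\eps(n\log n)$~\cite{Thorup07}. For planar graphs, the bound $O_\eps(n\log n)$ of Thorup~\cite{Thorup04} and Klein~\cite{Klein} was eventually reduced to $O_\eps(n)$~\cite{CCLMST,LW}.

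The known oracles for non-convex surfaces place Steiner points in every face and then work in the resulting graph. Aleksandrov et al.~\cite{ADGMNS} obtained a trade-off in which the product of storage and query time is quadratic in~$n$. In 2011, Djidjev and Sommer~\cite{DS} gave an oracle for genus zero with storage $O(n\eps^{-3/2}\log^2(n/\eps)\log(1/\eps))$ and query time $O(\eps^{-1}\log(1/\eps)+\log\log n)$. However, a thin triangle needs many Steiner points, and the constants in these results grow with the reciprocal of the smallest angle of~$\Sigma$. Their storage is therefore not bounded by any function of $n$ and~$\eps$. This leaves the question whether every polyhedral surface of bounded genus has an oracle of linear size with fast queries, as convex polytopes do. To our knowledge this was open even for terrains, and even with ``linear'' weakened to ``near-linear''.

\subparagraph{Our result and techniques.}
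We answer the question affirmatively. Throughout the paper, $\beta>0$ is an arbitrarily small constant. The hidden constants depend on nothing else.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a closed polyhedral surface of genus $g$ with $n$ faces, and let $0<\eps\leq 1/2$.
\begin{enumerate}[(i)]
\item $\Sigma$ has a $(1+\eps)$-approximate distance oracle with storage $O\big(n(\eps^{-3}\log(1/\eps)+g/\eps)\big)$ and query time $O\big(\eps^{-3}(g+\log^{2+\beta}n)+\eps^{-5}\log(1/\eps)\big)$.
\item $\Sigma$ has a $(1+\eps)$-approximate distance oracle with storage $O((g+1)\eps^{-1}n\log n)$ and query time $O\big(\eps^{-3}(g+\log(n/\eps))\big)$.
\end{enumerate}
\end{theorem}

Part~(i) saves a factor $\log^2 n$ in storage over~\cite{DS} even when all triangles are fat. On such surfaces the oracle of~\cite{DS} has faster queries and preprocessing than ours, and it also handles weighted faces, which we do not.

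Queries between two vertices can be answered with known results on planar graphs. Our contribution is a reduction from arbitrary points to vertices whose storage is $O((g+1)n)$, independently of~$\eps$. It uses no Steiner points. At query time we trace a few rays from each query point. One of them stays close to the shortest path until that path comes near a vertex or reaches its end.

The obstacle is that even a very short piece of a ray can cross $\Theta(n)$ edges. Edges that meet a small disc far from all vertices are, however, almost parallel in~$\Reals^3$. We can therefore cross the whole bundle along a \emph{contour}, that is, a level curve of one of the three coordinates. Unfolding the faces of the bundle requires a product of rigid motions, but up to a small relative error this product can be replaced by a sum along the contour. In Section~\ref{sec:walks} we show that all contours appear as contiguous blocks of a single list that undergoes $O((g+1)n)$ updates. Sums along contours then become orthogonal range queries, which need only linear space. In Section~\ref{sec:local} we use these sums to find a nearby vertex, to measure short distances, and to advance a ray. Section~\ref{sec:oracle} assembles the oracle.

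Two earlier ideas are closely related to Section~\ref{sec:walks}. Mount~\cite{Mount} stored the crossings between edges and a fixed family of geodesics in $O(n\log n)$ space, by letting similar sequences share their search trees. Agarwal, Arge, M{\o}lhave and Sadri~\cite{AAMS} found a total order on the triangles of a terrain that is consistent with all contours. In their order the contours at one level can be nested inside each other, whereas we need each contour to be contiguous.

\subparagraph{Terrains and other surfaces with boundary.}
If $\Sigma$ has $b\geq 1$ boundary components, subdivide it barycentrically and glue two copies along their boundaries. The result is a closed surface with $O(n)$ faces and genus $2g+b-1$. Distances within one copy do not change, because folding the other copy onto it preserves the lengths of paths. In particular, Theorem~\ref{thm:main} holds for terrains with $g=0$. From now on $\Sigma$ is closed.

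\subparagraph{Model of computation.}
We use a real RAM with square roots and with trigonometric functions and their inverses, together with the usual operations on $O(\log n)$-bit words. We do not use the floor function on reals. Preprocessing takes polynomial time, apart from one call in part~(i) to the tree-cover construction of~\cite{CCLMST} on a planar graph of polynomial size.

\subparagraph{Application to nearest-neighbour searching.}
Section~\ref{sec:nn} applies the same reduction to geodesic nearest neighbours.

\begin{theorem}\label{thm:nn}
Let $S$ be a non-empty finite set of sites on $\Sigma$, and let $N=n+|S|$. There is a data structure of size $O((g+1)N)$ that, given $p\in\Sigma$ and $0<\eps\leq 1/2$, reports a site at distance at most $(1+\eps)\dist(p,S)$ from~$p$ in $O\big(\eps^{-3}(\log^{2+\beta}N+\log(1/\eps))\big)$ time.
\end{theorem}

For comparison, Mount's exact structure~\cite{Mount} has size $O(N\log N)$, and Har-Peled's approximate structure for one site~\cite{HPmaps} has size $O((n/\eps)\log(1/\eps))$. Both have logarithmic query time.

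\section{Walking along contours}\label{sec:walks}

\subsection{Walks and their summaries}

A \emph{height function} is one of the three coordinate functions of $\Reals^3$ or its negative. The \emph{slope} of a directed edge under a height function~$h$ is the value of $h$ on its unit direction vector. The edge is \emph{steep} if its slope is at least~$1/2$. For every directed edge we fix a height function under which its slope is at least $1/\sqrt3>0.57$.

Given $h$ and a real number $x$, call a directed edge \emph{rising} if $h(\text{tail})\leq x<h(\text{head})$. A face that lies to the right of a rising edge lies to the left of exactly one other rising edge, and conversely.

\begin{definition}[Walk]\label{def:walk}
Let $a_0$ be an interior point of a directed edge $e_0$, let $h$ be the height function fixed for $e_0$, and let $x=h(a_0)$. The \emph{walk} from $(e_0,a_0)$ is the sequence $e_0,f_0,e_1,f_1,\ldots$, where $f_i$ is the face to the right of $e_i$, and $e_{i+1}$ is the rising edge that has $f_i$ to its left. We write $a_i$ for the point of $e_i$ at height~$x$.
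\end{definition}

A walk is periodic. We denote its period by $m$ and call $m$ consecutive steps a \emph{round}. The edges $e_i$ and $e_{i+1}$ have a common tail or a common head, the \emph{apex}~$z_i$.

We say that $f_i$ is in \emph{standard position} if it is placed isometrically in the plane, preserving orientation, with $a_i$ at the origin and $e_i$ pointing vertically upwards. For a planar vector $y$, let $y^\perp$ be its first coordinate. With $f_i$ in standard position, let $c_i$ be the position of $a_{i+1}$, so that $c_i^\perp\geq0$, and let $\theta_i\in(-\pi,\pi)$ be the signed angle from $e_i$ to~$e_{i+1}$. If $e_i$ is steep, let $\tau_i$ be the minimum of $|h(v)-x|$ over its two endpoints~$v$. The minimising endpoint is then within distance $2\tau_i$ of~$a_i$. If $e_i$ is not steep, let $\tau_i=\infty$.

\begin{definition}[Summary]
The \emph{summary} of the first $k$ steps of a walk consists of
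\[
C_k=\sum_{i<k}c_i,\qquad L_k=\sum_{i<k}|c_i|,\qquad \Theta_k=\sum_{i<k}\theta_i,\qquad A_k=\sum_{i<k}|\theta_i|,\qquad T_k=\min_{i\leq k}\tau_i,
\]
together with an endpoint that attains $T_k$.
\end{definition}

The rest of this section proves the following lemma.

\begin{lemma}[Walk queries]\label{lem:walk}
There is a data structure of size $O((g+1)n)$ that, given $(e_0,a_0)$, performs each of the following operations in time $W=O(\log^{2+\beta}n)$.
\begin{enumerate}[(a)]
\item Report the summary of the first round.
\item Given a directed edge $e$, decide whether $e=e_k$ for some $k<m$, and if so report the summary of the first $k$ steps.
\item Given a constant-time test on summaries that is false for $k=0$ and monotone in~$k$, find the smallest $k\leq m$ that passes it, if there is one, and report $e_{k-1}$ and $e_k$ with their summaries.
\end{enumerate}
With size $O((g+1)n\log n)$, the time becomes $W=O(\log n)$.
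\end{lemma}

\subsection{All contours in one list}

Fix a height function $h$. Number the vertices $v_1,v_2,\ldots$ by increasing height, breaking ties arbitrarily, and let $\hat h$ be the piecewise linear function with $\hat h(v_j)=j$. A \emph{contour} is a connected component of a level set of $\hat h$ at a non-integer level; it is a simple closed curve. The level of its middle vertex cuts each face into two open triangles, which we call \emph{wedges}. A contour visits a cyclic sequence of distinct wedges.

If exactly $j$ vertices have height at most~$x$, then the rising edges are the edges that cross level $j+1/2$. Hence a round of a walk corresponds to a contour at that level, and each step corresponds to a wedge. The wedge determines $f_i$, $e_i$ and~$e_{i+1}$.

\begin{lemma}[One list]\label{lem:list}
There is a sequence of $O((g+1)n)$ insertions and deletions of single items in an initially empty list, each item labelled by a wedge, with the following property. The wedge sequence of every contour appears, up to rotation and reversal, as a contiguous block of some version of the list. Moreover, with $O((g+1)n)$ storage, given a wedge and a non-integer level that meets it, we can find in $O(\log n)$ time the version, the two ends and the orientation of the corresponding block, as well as the item of the given wedge in it.
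\end{lemma}

\begin{proof}
Contracting every component of every level set of $\hat h$ to a point gives the Reeb graph~$\mathcal R$. As its nodes we take the components that contain a vertex. Each arc is an open annulus swept by curves with one and the same wedge sequence, so it suffices to treat one contour per arc. We identify the arc with this contour. Cutting $\Sigma$ along these contours leaves one \emph{piece} for each node~$v$. If that piece has genus~$g_v$, then adding Euler characteristics gives
\[
g=\sum_v g_v+\big(\#\text{arcs}-\#\text{nodes}+1\big).
\]
Fix a rooted spanning tree of $\mathcal R$. Call an arc \emph{special} if it is not in the tree, and a node $v$ special if $g_v>0$. There are at most $g$ special arcs and nodes in total.

We arrange the arcs in a forest. Let $c$ be a tree arc and let $v$ be its end farther from the root. If $v$ is not special, the \emph{children} of $c$ are the other tree arcs at~$v$. All remaining arcs have no children.

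\emph{The items.} The arcs that visit a given wedge form a path in $\mathcal R$. This path is monotone in $\hat h$ and hence simple. Two consecutive arcs on it are parent and child, unless one of them or their common node is special, or that node is the one closest to the root on a maximal subpath of tree arcs. So the path splits into at most $3g+2$ maximal parent--child chains. We create one item for each chain, and say that it \emph{belongs} to the arcs of the chain. There are $O((g+1)n)$ items, and an item of $c$ belongs to at most one child of~$c$.

\begin{claiminproof}
The items shared by $c$ and a child $c'$ have the same cyclic order on $c$ and on $c'$, up to reversal. Moreover, for distinct children $c'$ and $c''$, there are no four items in cyclic order on $c$ that belong alternately to $c'$ and~$c''$.
\end{claiminproof}
\begin{proofinproof}
The piece between $c$ and its children is a sphere with holes. An item shared by $c$ and $c'$ gives a segment inside its wedge that runs from $c$ to $c'$ within this piece. These segments are pairwise disjoint, because the wedges are. Disjoint curves joining the two boundaries of an annulus meet them in the same cyclic order, which proves the first statement. For the second, shrink each hole to a point. Two segments from $c$ to $c'$ become a simple closed curve on the sphere. Two segments from $c$ to $c''$ that alternate with them would start on different sides of this curve and end at the same point off the curve, which is impossible.
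\end{proofinproof}

\emph{The updates.} We process each tree of the forest by a recursive procedure. When it is called on an arc~$c$, the items that $c$ shares with its parent form a contiguous block, ordered as on~$c$ up to rotation and reversal. If there are none, we use an empty block at the end of the list. When the call returns, this block has been deleted and the rest of the list is unchanged.

The call first inserts the other items of $c$ at their proper places in the block. The block now represents $c$, and we record the current version, the ends of the block and its orientation. Next, the call deletes the items of $c$ that belong to no child. The remaining items are partitioned among the children, and by the claim no two classes alternate. The class whose first and last items are closest together is therefore contiguous: another class with an item between those two would lie entirely between them. By the claim this class is also correctly ordered for its child. We recurse on that child, which deletes the class, and repeat until the block is empty. Finally we recurse on the children that share no item with~$c$. Every item is inserted once and deleted once.

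\emph{Finding a block.} Each wedge stores its chains sorted by level, and each chain stores its two end arcs. Given a level, a binary search finds the chain. A second binary search, using constant-time level-ancestor queries in the forest~\cite{BF}, finds the arc of the chain that spans the level.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:walk}}

We need the following result on range reporting. The sampling of partial sums used below also goes back to the same paper.

\begin{fact}[Chazelle~\cite{Chazelle}]\label{fact:range}
A set of $M$ points in the plane can be stored in $O(M)$ space so that the $k$ points in an axis-parallel query rectangle can be reported in $O(\log M+k\log^\beta M)$ time.
\end{fact}

We treat the six height functions separately. Apply Lemma~\ref{lem:list}, and let $M=O((g+1)n)$ be the number of items. Since $g=O(n)$, we have $\log M=O(\log n)$. Carrying out the updates while leaving deleted items in place gives every item a \emph{rank}, in such a way that all versions are sorted by rank. A block then consists of the items that are alive in a given version and have their rank in a given interval.

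\subparagraph{Summaries are decomposable.}
If $u_i$ is the unit direction vector of $e_i$, then
\begin{equation}\label{eq:step}
a_{i+1}-a_i=\big(x-h(z_i)\big)\left(\frac{u_{i+1}}{h(u_{i+1})}-\frac{u_i}{h(u_i)}\right).
\end{equation}
The factor $x-h(z_i)$ is non-negative if $z_i$ is the common tail, and negative otherwise. Thus $c_i$ and $|c_i|$ are affine functions of $x$ whose coefficients depend only on the wedge. The \emph{value} of an item consists of these coefficients, of $\theta_i$ and $|\theta_i|$, and, if $e_{i+1}$ is steep, of the tail and the head of~$e_{i+1}$. Values are combined by adding the numbers and keeping the highest tail and the lowest head. This operation is associative and commutative. Wedges for which a denominator in~\eqref{eq:step} vanishes occur in no walk, and they get the neutral value. The summary of the first $k$ steps is obtained in constant time from the combined value of their items, together with $e_0$ and~$x$.

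Build a balanced binary tree on the ranks. To \emph{evaluate} a node in a version means to combine the values of the items below it that are alive in that version. After locating the block and the first item by Lemma~\ref{lem:list}, any prefix of the first round consists of at most two rank intervals. So (a) and (b) take $O(\log M)$ evaluations; in~(b), the edge $e$ occurs if and only if it is rising and the wedge to its right is located in the same block. For (c) we scan the $O(\log M)$ canonical nodes of the round in walking order until the test is passed, and then descend from that node. This also takes $O(\log M)$ evaluations.

If all versions of the tree are stored by path copying~\cite{ST}, each evaluation takes constant time and the storage is $O(M\log M)$. This proves the last sentence of the lemma.

\subparagraph{Evaluation in linear space.}
Let $B=\lceil\log M\rceil$. A node with fewer than $B$ leaves is evaluated by inspecting them. For any other node, divide the updates of its leaves chronologically into groups of $B$, the last group possibly being smaller. For each group, store its first and last update time and the combined value of those items below the node that are inserted before the group and deleted after it. This takes $O(M/B)$ space on each level of the tree, and $O(M)$ space in total. In addition, store the $2M$ updates as points (time, rank) in the structure of Fact~\ref{fact:range}.

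To evaluate a node, find by binary search its last group that begins no later than the given version. (If there is none, no item below the node is alive.) A live item is either accounted for in the stored value or has an update in this group. The at most $B$ updates of the group are exactly the points in one rectangle. We report them and add in each of their items that is alive, once. An evaluation thus takes $O(\log^{1+\beta}M)$ time, and Lemma~\ref{lem:walk} follows.\qed

\section{Three local operations}\label{sec:local}

\subsection{Preliminaries}

The \emph{clearance} of a point $p$ is $\rho(p)=\dist(p,V)$. It is a 1-Lipschitz function. Since $\Sigma\setminus V$ is locally isometric to the plane, a straight ray from $p$ can be extended to any length less than~$\rho(p)$. These rays define an orientation-preserving local isometry $\varphi$ from an open planar disc of radius $\rho(p)$ into $\Sigma\setminus V$ that maps the centre to~$p$. We call $\varphi$ the \emph{chart} at~$p$. It is unique up to a rigid motion of the disc and does not increase distances, but it need not be injective. Every path from $p$ of length less than $\rho(p)$ lifts to the disc, which gives the following.

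\begin{observation}\label{obs:lift}
Consider a path from $p$ to $q$ of length less than $\rho(p)$. Unfold the faces that it passes through, placing the first one in agreement with the chart $\varphi$ at~$p$, and let $q^*$ be the resulting position of~$q$. Then $\varphi(q^*)=q$, and near $q^*$ the chart agrees with the placement of the last face.
\end{observation}

A shortest path with no vertex in its interior unfolds to a straight segment. Unless it lies on a single edge, it meets edges transversally, and it meets each edge at most once. Indeed, its subpath between two points $b,b'$ of one edge has length $|bb'|$, so in $\Reals^3$ it cannot leave the line of that edge.

We use two estimates for walks. First, if $b\in e_i$ and $b'\in e_{i+1}$ satisfy $|bb'|<|bz_i|$, then
\begin{equation}\label{eq:angle}
|\theta_i|\leq\arcsin\frac{|bb'|}{|bz_i|}\leq\frac{2|bb'|}{|bz_i|}.
\end{equation}
The same holds for any two sides of a triangle that are directed so as to have a common tail or a common head. Their unit vectors, and hence their slopes, differ by at most the angle between them.

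Second, unfold $f_0,\ldots,f_k$, starting with $f_0$ in standard position. Then $f_k$ is obtained from its standard position by the rotation $\Rot(\Theta_k)$ about the origin, followed by a translation by $a_k^*=\sum_{i<k}\Rot(\Theta_i)c_i$. Since $|\Theta_i|\leq A_k$ for $i\leq k$,
\begin{equation}\label{eq:unfold}
|a_k^*-C_k|\leq A_kL_k.
\end{equation}
So the summary gives the rotation exactly, and it gives the translation with a known error bound.

The next lemma says that a walk follows any short path that stays far from the endpoints of the edges it crosses.

\begin{lemma}[Following a path]\label{lem:follow}
Let $e'_0,\ldots,e'_k$ be directed edges such that, for each $i<k$, the edges $e'_i$ and $e'_{i+1}$ are distinct sides of a face lying to the right of $e'_i$ and to the left of $e'_{i+1}$. Let $\ell>0$, and let $b_i\in e'_i$ be points with $\sum_{i<k}|b_ib_{i+1}|\leq\ell$. Suppose that each $b_i$ is at distance at least $\Lambda\geq100\ell$ from both endpoints of $e'_i$. Let $a_0\in e'_0$ satisfy $|a_0b_0|\leq\ell$. Then the walk from $(e'_0,a_0)$ has $e_i=e'_i$ for all $i\leq k$, these edges have slope at least $0.55$, and
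\[
A_k\leq2\ell/\Lambda,\qquad L_k\leq24\ell,\qquad |a_kb_k|\leq4\ell.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:angle}, the angles between consecutive edges $e'_i$ sum to at most $2\ell/\Lambda\leq0.02$. All slopes are therefore at least $0.55$. The head of $e'_i$ is at least $55\ell$ higher than $b_i$ and its tail is at least $55\ell$ lower, while $|h(b_i)-x|\leq2\ell$. So every $e'_i$ is rising, and $e_i=e'_i$ follows by induction. It also follows that $|a_kb_k|\leq2\ell/0.55\leq4\ell$.

It remains to bound $L_k$. In~\eqref{eq:step} we have $|x-h(z_i)|\leq|b_iz_i|+2\ell\leq2|b_iz_i|$, and the second factor has length at most
\[
\frac{|u_{i+1}-u_i|}{h(u_{i+1})}+\frac{|h(u_{i+1})-h(u_i)|}{h(u_i)h(u_{i+1})}\leq6|\theta_i|.
\]
Hence $|c_i|\leq12|b_iz_i||\theta_i|\leq24|b_ib_{i+1}|$ by~\eqref{eq:angle}.
\end{proof}

\subsection{The operations}

Set $\kappa=10^5$ and $\delta_0=10^{-7}$; we have not tried to optimise these constants. Recall that $W$ is the query time in Lemma~\ref{lem:walk}.

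\subparagraph{Finding a nearby vertex.}
A nearly closest vertex can always be reached by moving along a contour and then along a steep edge.

\begin{lemma}[Clearance]\label{lem:clear}
Given $p$, we can compute in $O(W)$ time a vertex $v(p)$ and a number $r(p)$ such that $\rho(p)\leq\dist(p,v(p))\leq r(p)\leq\kappa\rho(p)$.
\end{lemma}

\begin{proof}
Let $a$ be a point closest to $p$ on the boundary of the given face. Then $|pa|\leq\rho(p)$, and so $\rho:=\rho(a)\leq2\rho(p)$. If $a$ is a vertex we are done. Otherwise $a$ is interior to an edge~$e$, and there are two walks from $a$, one for each direction of~$e$. Let $\mu$ be the minimum of $\max(L_k,T_k)$ over both walks and all $k\geq0$.

As $k$ grows, $L_k$ does not decrease and $T_k$ does not increase, and $T_k$ is constant for $k\geq m$. For each walk the minimum is thus attained at the first $k\leq m$ with $L_k\geq T_k$, or just before it, or at $k=m$ if there is no such index. So $\mu$ can be computed by Lemma~\ref{lem:walk}. The vertex that attains the corresponding $T_k$ is within distance $L_k+2T_k\leq3\mu$ of~$a$. We return this vertex and $r(p)=|pa|+3\mu$. It remains to show that $\mu\leq10^4\rho$.

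If an endpoint of $e$ is within $100\rho$ of $a$, then $k=0$ suffices. Otherwise a shortest path from $a$ to $V$ leaves $e$ transversally. Let it meet the edges $e=e'_0,e'_1,\ldots,e'_j$ at the points $a=b_0,b_1,\ldots,b_j$ before reaching a vertex, and direct these edges so that it passes from left to right. Let $k$ be the largest index such that each of $b_0,\ldots,b_k$ is at distance at least $100\rho$ from the endpoints of its edge. By Lemma~\ref{lem:follow} with $\ell=\rho$, one of the two walks has $e_k=e'_k$, with slope at least $0.55$, and with $L_k\leq24\rho$ and $|a_kb_k|\leq4\rho$.

The face $f_k$ has a vertex $w$ with $|b_kw|\leq101\rho$, namely the end of the path if $k=j$, and an endpoint of $e'_{k+1}$ otherwise. Thus $|a_kw|\leq105\rho$. We distinguish two cases.
\begin{itemize}
\item Some endpoint of $e_k$ is within $10^4\rho$ of $a_k$. Then $\max(L_k,T_k)\leq10^4\rho$.
\item Both endpoints are farther away. Then $w$ is the third vertex of $f_k$, so it is an endpoint of $e_{k+1}$. Applying~\eqref{eq:angle} to $a_k$ and $w$ gives $|\theta_k|\leq0.021$, so $e_{k+1}$ is steep. Since $|h(w)-x|\leq105\rho$, we get $T_{k+1}\leq105\rho$ and $|a_{k+1}w|\leq210\rho$. Hence $L_{k+1}\leq(24+105+210)\rho$.
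\end{itemize}
In both cases $\mu\leq10^4\rho$, and therefore $r(p)\leq(1+6\cdot10^4)\rho(p)\leq\kappa\rho(p)$.
\end{proof}

\subparagraph{Measuring a short distance.}
The second operation never underestimates a distance, and it is accurate when the distance is small compared with the clearance.

\begin{lemma}[Short distances]\label{lem:near}
Given $p$ and $q$, we can compute in $O(W)$ time a value $\near(p,q)\in[\dist(p,q),\infty]$. If $\dist(p,q)\leq\delta\rho(p)$ for some $\delta\leq\delta_0$, then $\near(p,q)\leq(1+200\delta)\dist(p,q)$.
\end{lemma}

\begin{proof}
If $p=q$ we return~$0$, and otherwise we return $\infty$ if one of the points is a vertex. Now each point lies in at most two faces. If they share a face, we return $|pq|$.

Otherwise we try all $O(1)$ pairs of a directed edge $e_0$ whose left face contains~$p$ and a directed edge $e$ whose right face contains~$q$. Let $a_0$ be the point of $e_0$ closest to~$p$. We accept the pair if $a_0$ is not a vertex, the walk from $(e_0,a_0)$ has $e=e_k$ for some $k<m$, and
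\begin{equation}\label{eq:accept}
|pa_0|+L_k+|a_kq|<r(p)/\kappa.
\end{equation}
Unfold the left face of $e_0$ together with $f_0,\ldots,f_k$, and let $p^*$ and $q^*$ be the positions of $p$ and~$q$. We know $p^*$ exactly. By~\eqref{eq:unfold}, the summary gives a point $\hat q$ within $A_kL_k$ of~$q^*$. We return the minimum of $|p^*\hat q|+A_kL_k$ over the accepted pairs, or $\infty$ if there are none.

For an accepted pair, the path $p,a_0,\ldots,a_k,q$ is shorter than $r(p)/\kappa\leq\rho(p)$. Observation~\ref{obs:lift} then gives $\dist(p,q)\leq|p^*q^*|\leq|p^*\hat q|+A_kL_k$.

Now suppose that $d:=\dist(p,q)\leq\delta\rho(p)$. A shortest path from $p$ to $q$ stays at distance at least $\rho(p)/2$ from~$V$. Its interior crosses distinct edges $e'_0,\ldots,e'_k$, from left to right, at points $b_0,\ldots,b_k$. The pair $(e'_0,e'_k)$ is one of those we try, and $|a_0b_0|\leq|pb_0|\leq d$ because projection onto a segment does not increase distances. Apply Lemma~\ref{lem:follow} with $\ell=d$ and $\Lambda=\rho(p)/2$. The walk crosses the same edges as the path, and $k<m$ since they are distinct. The left-hand side of~\eqref{eq:accept} is at most $d+24d+5d<\rho(p)/\kappa$, so the pair is accepted. The shortest path unfolds to the segment $p^*q^*$, and $A_kL_k\leq4\delta\cdot24d$. The returned value is therefore at most $d+2A_kL_k\leq(1+200\delta)d$.
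\end{proof}

\subparagraph{Advancing a ray.}
The third operation moves a point in a given direction and carries the direction along. Unlike a shortest path, a ray may wind many times around a thin tube, so here a walk can take many rounds.

\begin{lemma}[One step]\label{lem:step}
Suppose we are given a point $p$, a unit tangent vector $u$ at $p$, and numbers $0<\delta\leq\delta_0$ and $0<s\leq\delta\rho(p)$. Let $\varphi$ be the chart at $p$, with centre $p^*$, and identify $u$ with the corresponding vector in the plane. In $O(W+\log(1/\delta))$ time we can compute a point $q$ and a unit tangent vector $u'$ at $q$ with the following properties. We have $q=\varphi(q^*)$ for a point $q^*$ within $60\delta s$ of $p^*+su$, and the vector at $q^*$ that corresponds to $u'$ makes an angle of at most $8\delta^3$ with~$u$.
\end{lemma}

\begin{proof}
Write $\rho=\rho(p)$. If the segment of length $s$ from $p$ in direction $u$ stays in the given face, we answer exactly. Otherwise it leaves the face at an interior point $a_0$ of an edge~$e_0$, which we direct so that the face is on its left. Consider the walk from $(e_0,a_0)$, and choose coordinates in which $f_0$ is in standard position. The target $t=p^*+su$ then satisfies $|t|\leq s$ and $t^\perp>0$.

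If $e_i$ is steep, it makes an angle of at least $30^\circ$ with every line on which $h$ is constant. Therefore
\begin{equation}\label{eq:steep}
|c_i|\leq2c_i^\perp\qquad\text{whenever $e_i$ is steep.}
\end{equation}

\begin{claiminproof}
If $C_j^\perp\leq s$, then $L_j\leq2C_j^\perp\leq2s$ and $A_j\leq4L_j/\rho\leq8\delta$. Moreover, $e_j$ is steep and its endpoints are at distance at least $\rho/2$ from~$a_j$.
\end{claiminproof}
\begin{proofinproof}
We use induction on $j$. Since $C_i^\perp$ is non-decreasing in $i$, the edges $e_0,\ldots,e_{j-1}$ are steep, and~\eqref{eq:steep} bounds~$L_j$. The points $a_0,\ldots,a_j$ are thus within distance $3s$ of $p$, so they have clearance at least $\rho/2$. Now~\eqref{eq:angle} gives $|\theta_i|\leq4|c_i|/\rho$ for $i<j$. This bounds $A_j$, and the slope of $e_j$ is at least $0.57-8\delta>1/2$.
\end{proofinproof}

We have $C_m^\perp\geq c_0^\perp>0$, because $a_0$ is not a vertex. Let $K=t^\perp/C_m^\perp$. We choose an index $k$ with $C_k^\perp\leq t^\perp$, and approximations $C$ and $\Theta$ of $C_k$ and $\Theta_k$, as follows.
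\begin{itemize}
\item If $K\leq\delta^{-2}$, let $k$ be the largest index with $C_k^\perp\leq t^\perp$, and let $C=C_k$ and $\Theta=\Theta_k$. We find the number $\lfloor K\rfloor$ of complete rounds by binary search, and the rest by Lemma~\ref{lem:walk}(c).
\item If $K>\delta^{-2}$, let $k=\lfloor K\rfloor m$, and let $C=KC_m$ and $\Theta=K\Theta_m$. There is no need to compute $k$, since $f_k=f_0$ and $a_k=a_0$ on the surface. The claim gives $L_m\leq2\delta^2s$ and $A_m\leq8\delta^3$.
\end{itemize}
In both cases $|C|\leq2s$, $|C-C_k|\leq2\delta^2s$ and $|\Theta-\Theta_k|\leq8\delta^3$. Put $f_k$ in standard position and let $y=t-C$, so that $|y|\leq3s$. We return the point $q$ of $f_k$ closest to~$y$, and the vector $u'=\Rot(-\Theta)u$.

We first show that $|q-y|\leq11\delta s$. By the claim, $f_k$ contains the two points $(0,\pm\rho/2)$. In the second case $y^\perp=0$, and so $q=y$. In the first case $0\leq y^\perp<c_k^\perp$ and $y^\perp\leq s$. Let $y'$ be the point of the segment from the origin to $c_k$ with the same first coordinate as~$y$. Then $y'\in f_k$, and $|y'|\leq2s$ by~\eqref{eq:steep}. Move from $y'$ towards the appropriate one of the points $(0,\pm\rho/2)$ until the second coordinate equals that of~$y$. This takes at most a fraction $5s/(\rho/2-2s)\leq11\delta$ of the way. The point we reach lies in $f_k$ by convexity, and it is within $11\delta y^\perp\leq11\delta s$ of~$y$.

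The path $p,a_0,\ldots,a_k,q$ has length at most $7s<\rho$. By Observation~\ref{obs:lift}, $q=\varphi(q^*)$ for $q^*=a_k^*+\Rot(\Theta_k)q$. Since $t=C+y$, the claim and~\eqref{eq:unfold} yield
\[
|q^*-t|\leq A_kL_k+|C_k-C|+A_k|y|+|q-y|\leq(16+2\delta+24+11)\delta s\leq60\delta s.
\]
Finally, $u'$ corresponds to $\Rot(\Theta_k-\Theta)u$, which makes an angle of at most $8\delta^3$ with~$u$.
\end{proof}

\section{The distance oracle}\label{sec:oracle}

\subsection{Rays and anchors}

Fix a \emph{scale} $R>0$ and an \emph{accuracy} $0<\eps\leq1$, and set
\[
\eta=\eps R,\qquad\delta=10^{-9}\eps,\qquad s=\frac{\delta\eta}{2\kappa}.
\]

\begin{definition}[Rays and anchors]
From a point $p$ we trace $\lceil\pi/\delta\rceil$ \emph{rays}, with equally spaced initial directions. A ray is a sequence of points $p=p_0,p_1,\ldots$, each with a direction. As long as $r(p_i)\geq\eta/2$ and $(i+1)s\leq R$, we obtain $p_{i+1}$ and its direction by applying Lemma~\ref{lem:step} at~$p_i$. (If $r(p)<\eta/2$, each ray consists of $p$ alone and needs no direction.) The \emph{cost} of $p_i$ is $\lambda_i=(1+\eps)is$.

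If a ray has a point $p_i$ with $r(p_i)\leq2\kappa\eta$, then the first such point defines an \emph{anchor} of~$p$, namely the pair $\big(v(p_i),\,\lambda_i+r(p_i)\big)$.
\end{definition}

Lemma~\ref{lem:step} is applicable, because $r(p_i)\geq\eta/2$ implies $\delta\rho(p_i)\geq s$. It gives $\dist(p_i,p_{i+1})\leq(1+60\delta)s$, and hence
\begin{equation}\label{eq:cost}
\dist(p,p_i)\leq\lambda_i\leq is+\eta.
\end{equation}
In particular, $\dist(p,v)\leq\lambda$ for every anchor $(v,\lambda)$. There are $O(1/\eps)$ rays, each with $O(R/s)=O(\eps^{-2})$ points. So $p$ has $O(1/\eps)$ anchors, and the rays and anchors are computed in $O(\eps^{-3}(W+\log(2/\eps)))$ time.

In the next two lemmas, $\gamma$ is a shortest path that starts at~$p$, has length at most~$R$, and is parametrised by arc length.

\begin{lemma}[Shadowing]\label{lem:shadow}
If all points of $\gamma([0,t])$ have clearance at least $\eta$, then some ray has points $p_0,\ldots,p_{\lfloor t/s\rfloor}$, and these satisfy $\dist(p_i,\gamma(is))\leq62\delta R$. In particular, $p_{\lfloor t/s\rfloor}$ is within distance $\delta_0\eta$ of~$\gamma(t)$.
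\end{lemma}

\begin{proof}
We may assume that $t>0$. Let $U$ be the open $\eta$-neighbourhood of the segment $[0,t]\times\{0\}$ in the plane. For $0\leq t'\leq t$, restrict the chart at $\gamma(t')$ to radius $\eta$, centre it at $(t',0)$, and rotate it so that $\gamma$ runs along the first axis. Two of these charts that overlap agree along a piece of that axis, and hence on their whole convex overlap. Together they form a local isometry $\varphi\colon U\to\Sigma\setminus V$. It does not increase distances, since $U$ is convex.

Take a ray whose initial direction is within angle $\delta$ of that of~$\gamma$. We show by induction, for $is\leq t$, that $p_i=\varphi(y_i)$ for a point $y_i$ within $62\delta is$ of $(is,0)$, and that the direction at $y_i$ makes an angle of at most $\delta+8\delta^3i$ with the first axis. This angle is at most $2\delta$, because $8\delta^3R/s=16\kappa\delta^2/\eps\leq\delta$.

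The statement holds for $i=0$. Suppose that it holds for $i$ and that $(i+1)s\leq t$. Then $r(p_i)\geq\rho(p_i)\geq\eta-62\delta R\geq\eta/2$, so the ray continues. The disc of radius $\eta/2>2s$ around $y_i$ lies in $U$, and on it $\varphi$ coincides with the chart at~$p_i$. By Lemma~\ref{lem:step}, the error in position grows by at most $2\delta s+60\delta s$, and the error in direction by at most $8\delta^3$. This completes the induction. The last statement follows from $62\delta R+s\leq63\delta R\leq\delta_0\eta$.
\end{proof}

\begin{lemma}[Anchors]\label{lem:anchor}
Suppose that $\gamma$ has a point of clearance at most $\eta$, and let $\gamma(t)$ be the first one. Then $p$ has an anchor $(v,\lambda)$ such that, for some $t'\leq t$,
\[
\lambda\leq t'+3\kappa\eta\qquad\text{and}\qquad\dist(v,\gamma(t'))\leq3\kappa\eta.
\]
\end{lemma}

\begin{proof}
If $t=0$, then $r(p)\leq\kappa\eta$, and the anchor $(v(p),r(p))$ works with $t'=0$. Otherwise consider the ray given by Lemma~\ref{lem:shadow}, and let $i=\lfloor t/s\rfloor$. We have $\rho(p_i)\leq2\eta$, and so $r(p_i)\leq2\kappa\eta$. The ray therefore defines an anchor at some $p_j$ with $j\leq i$. Take $t'=js$. The first inequality follows from~\eqref{eq:cost}, and the second from $\dist(p_j,\gamma(t'))\leq\eta$.
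\end{proof}

\subsection{Reduction to vertices}

A \emph{vertex oracle} of stretch $\alpha$ returns, for $v,w\in V$, a value $\tilde d(v,w)$ between $\dist(v,w)$ and $\alpha\dist(v,w)$. Given such an oracle and query points $p$ and $q$, we define $\est(R,\eps)$ as the smallest of the following numbers, where all rays have scale $R$ and accuracy~$\eps$:
\begin{itemize}
\item $\lambda+\tilde d(v,w)+\lambda'$, for every anchor $(v,\lambda)$ of $p$ and every anchor $(w,\lambda')$ of~$q$;
\item $\lambda_i+\near(q,p_i)$, for every point $p_i$ on every ray from~$p$.
\end{itemize}

\begin{lemma}[One scale]\label{lem:scale}
Let $d=\dist(p,q)$. Then $\est(R,\eps)\geq d$. If $d\leq R$, then $\est(R,\eps)\leq\alpha(d+12\kappa\eps R)$.
\end{lemma}

\begin{proof}
The lower bound is the triangle inequality. For the upper bound, let $\gamma$ be a shortest path from $p$ to~$q$.

Suppose first that all points of $\gamma$ have clearance greater than~$\eta$. By Lemma~\ref{lem:shadow}, there is a point $p_i$ with $is\leq d$ and $\dist(q,p_i)\leq\delta_0\eta\leq\delta_0\rho(q)$. Lemma~\ref{lem:near} gives $\near(q,p_i)\leq\eta$, so $\est(R,\eps)\leq d+2\eta$ by~\eqref{eq:cost}.

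Otherwise, apply Lemma~\ref{lem:anchor} to $\gamma$ and to its reversal. We obtain anchors $(v,\lambda)$ of $p$ and $(w,\lambda')$ of~$q$, with parameters $t'$ and~$t''$. The first point of $\gamma$ with clearance at most $\eta$ does not come after the last one, so $t'+t''\leq d$. Hence $\dist(v,w)\leq d-t'-t''+6\kappa\eta$, and
\[
\lambda+\tilde d(v,w)+\lambda'\leq t'+t''+6\kappa\eta+\alpha(d-t'-t''+6\kappa\eta)\leq\alpha(d+12\kappa\eta).\qedhere
\]
\end{proof}

It remains to find the right scale. The clearances of the query points leave only constantly many candidates.

\begin{lemma}[Reduction]\label{lem:reduction}
Suppose we have the structure of Lemma~\ref{lem:walk} and a vertex oracle with stretch $\alpha\leq2$ and query time~$Q$. Given $p,q\in\Sigma$ and $0<\eps\leq1/2$, we can compute a number between $\dist(p,q)$ and $(1+\eps)\alpha\dist(p,q)$ in $O\big(\eps^{-3}(W+\log(1/\eps))+\eps^{-2}Q\big)$ time.
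\end{lemma}

\begin{proof}
Let $d=\dist(p,q)$, and assume by symmetry that $r:=r(p)\geq r(q)$. If $r=0$, both points are vertices and we ask the vertex oracle. Otherwise, let $D$ be the minimum of
\[
r(p)+\tilde d(v(p),v(q))+r(q),\qquad\near(p,q),\qquad\text{and}\qquad\est(R,1),
\]
where $R$ ranges over the $O(1)$ numbers $2^j\delta_0r/\kappa\leq2r$ with integer $j\geq0$. Each of these values is at least~$d$.
\begin{itemize}
\item If $d\geq r$, the first value is at most $\alpha(d+4r)\leq10d$.
\item If $d\leq\delta_0r/\kappa$, then $d\leq\delta_0\rho(p)$, and the second value is at most $2d$.
\item Otherwise one of the scales satisfies $d\leq R\leq2d$, and $\est(R,1)\leq2(1+24\kappa)d$.
\end{itemize}
Thus $d\leq D\leq50\kappa d$, and $D$ is computed in $O(W+Q)$ time. If $D=0$ we return~$0$. Otherwise we return $\est\big(D,\eps/(600\kappa^2)\big)$, which lies between $d$ and $(1+\eps)\alpha d$ by Lemma~\ref{lem:scale}. This takes $O(\eps^{-3})$ local operations and $O(\eps^{-2})$ queries to the vertex oracle.
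\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We obtain the vertex oracle from two known results on graphs with non-negative edge weights.

\begin{fact}[Chang et al.~{\cite{CCLMST}}]\label{fact:cover}
For every planar graph $G$ and $0<\eps\leq 1/2$, there are $O(\eps^{-3}\log(1/\eps))$ weighted trees, each containing all vertices of~$G$, with the following property. For any two vertices $v,w$, their distance is at least $\dist_G(v,w)$ in every tree, and at most $(1+\eps)\dist_G(v,w)$ in some tree.
\end{fact}

\begin{fact}[Thorup~\cite{Thorup04}, Klein~\cite{Klein}]\label{fact:labels}
The following can be computed in polynomial time.
\begin{enumerate}[(a)]
\item For a vertex $v$ and a shortest path $P$ in any connected graph $G$, a set of $O(1/\eps)$ \emph{portals} on $P$, such that every vertex $w$ of $P$ has a portal $a$ with $\dist_G(v,a)+\dist_G(a,w)\leq(1+\eps)\dist_G(v,w)$.
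\item For a planar graph on $N$ vertices, a label of $O(\eps^{-1}\log N)$ words for each vertex, such that the labels of two vertices yield a $(1+\eps)$-approximation of their distance in $O(\eps^{-1}\log N)$ time.
\end{enumerate}
\end{fact}

Compute a shortest path on $\Sigma$ between every two vertices~\cite{MMP}, and overlay these paths with the edges of~$\Sigma$. This gives a graph $G$ of polynomial size that is cellularly embedded in $\Sigma$, and $\dist_G(v,w)=\dist(v,w)$ for all $v,w\in V$. The graph is used only during preprocessing.

We remove the genus as in~\cite{KKS}. By the tree--cotree decomposition~\cite{Eppstein}, a shortest-path tree of $G$ has at most $4g$ root paths whose deletion leaves a planar graph~$G'$. If $G'$ is disconnected, we join its components by very long edges. For each $v\in V$ and each deleted path, we store the portals of $v$ in order, with their positions on the path and their distances from~$v$. This takes $O(gn/\eps)$ storage. By merging the portal lists of $v$ and $w$, we find in $O(g/\eps)$ time the shortest route from $v$ to one of its portals, along a deleted path to a portal of~$w$, and on to~$w$. This route is a $(1+\eps)$-approximation whenever a shortest path from $v$ to $w$ in $G$ meets a deleted path. In all other cases the distance is the same in $G'$ as in~$G$. So it suffices to add an oracle for the vertices of $V$ in $G'$, and to return the smaller answer.

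For part~(i), apply Fact~\ref{fact:cover} to~$G'$. In each tree, repeatedly delete leaves that are not in $V$, and then suppress the nodes of degree two that are not in~$V$. Each tree now has $O(n)$ nodes and answers distance queries in constant time by means of lowest common ancestors~\cite{HT}. The resulting vertex oracle has query time $Q=O(\eps^{-3}\log(1/\eps)+g/\eps)$ and storage $O(nQ)$. We combine it with the first structure of Lemma~\ref{lem:walk}.

For part~(ii), apply Fact~\ref{fact:labels}(b) to $G'$ and keep only the labels of vertices in~$V$. The resulting vertex oracle has query time $Q=O((g+\log n)/\eps)$ and storage $O(nQ)$. We combine it with the second structure of Lemma~\ref{lem:walk}.

In both parts we use $\eps/3$ in place of $\eps$, for the vertex oracle as well as in Lemma~\ref{lem:reduction}. Since $(1+\eps/3)^2\leq1+\eps$, Theorem~\ref{thm:main} follows.\qed

\section{Nearest-neighbour searching}\label{sec:nn}

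\begin{proof}[Proof of Theorem~\ref{thm:nn}]
Subdivide the faces so that every site becomes a vertex. The new surface has $O(N)$ faces and the same metric. Planar point location~\cite{Kirkpatrick} inside the original faces finds the new face of a query point in $O(\log N)$ time, using $O(N)$ storage. Build the first structure of Lemma~\ref{lem:walk}, and store with every vertex $v$ a nearest site and the distance $\dist(v,S)$.

Let $p$ be a query point, let $d=\dist(p,S)$ and let $r=r(p)$. If $r=0$, then $p$ is a vertex and the answer is stored. Otherwise let $\est_S(R,\eps)$ be the minimum of $\lambda+\dist(v,S)$ over the anchors $(v,\lambda)$ of~$p$, or $\infty$ if there are none. This value is an upper bound on the distance from $p$ to the site stored at the minimising anchor. A shortest path from $p$ to $S$ ends at a vertex, so Lemma~\ref{lem:anchor} applies to it whenever $d\leq R$. In that case
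\[
\est_S(R,\eps)\leq(t'+3\kappa\eta)+(3\kappa\eta+d-t')=d+6\kappa\eps R.
\]

Let $D$ be the minimum of $r+\dist(v(p),S)$ and of $\est_S(R,1)$ for the $O(1)$ scales $R=2^jr/\kappa\leq2r$ with integer $j\geq0$. If $d\geq r$, the first value is at most $d+2r\leq3d$. Otherwise, since $d\geq\rho(p)\geq r/\kappa$, one of the scales satisfies $d\leq R\leq2d$. Hence $d\leq D\leq13\kappa d$. We report the site that attains $\est_S\big(D,\eps/(78\kappa^2)\big)\leq(1+\eps)d$. The query time is dominated by tracing the rays.
\end{proof}

\section{AI Statement}

An AI system (Claude) found the results and proofs in this paper and wrote the text.

\end{document}
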